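\documentclass[11pt,a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amssymb,mathtools}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\sm}{\setminus}
\newcommand{\bK}{\mathcal K}
\newcommand{\U}{\mathrm U}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\BN}[1]{[\![#1]\!]}
\DeclareMathOperator{\G}{G}
\DeclareMathOperator{\dt}{d}
\DeclareMathOperator{\Sf}{S}
\DeclareMathOperator{\B}{B}
\DeclareMathOperator{\N}{N}
\DeclareMathOperator{\BU}{BU}
\DeclareMathOperator{\BI}{BI}
\DeclareMathOperator{\FU}{FU}
\DeclareMathOperator{\FI}{FI}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\tr}{tr}
\newcommand{\Hh}{\mathbf H}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem*{detour}{The Detour Lemma}
\newtheorem*{determinant}{The Determinant Lemma}
\newtheorem*{twisting}{The Twisting Lemma}
\newtheorem*{separation}{The Separation Lemma}
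\theoremstyle{definition}
\newtheorem{definition}{Definition}

\title{Ends of Gordian graphs of almost trivial moves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the ends of Gordian graphs of local moves on knots. In 2022, answering a question of Gambaudo and Ghys, Miller showed that each connected component of the Gordian graph of a rational move, a $\mathrm C(n)$-move, or an $\mathrm H(n)$-move has one end. He conjectured the same for all almost trivial moves, that is, for all replacements of one boundary-parallel tangle by another. We prove this conjecture, show that the detours around balls can be chosen of linear length, and count the ends of the three other kinds introduced by Miller. We also determine the local moves on two strings for which every component has one end, and we exhibit a local move with a two-ended component.
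\end{abstract}

\maketitle

\section*{Introduction}

This paper concerns the large-scale geometry of the set $\bK$ of all knots. A local move $\delta$ exchanges two fixed tangles $T$ and $S$ inside a ball. Its Gordian graph $\G(\delta,\bK)$ has vertex set $\bK$, and two distinct knots are adjacent when one such exchange turns one of them into the other.

\medskip
In 2005, Gambaudo and Ghys \cite[p.~547]{GG05} asked about the ends of the Gordian graph of the crossing change, and March\'e \cite{Ma05} showed that no finite set disconnects this graph (see \cite{MMA25} for a recent strengthening). Gordian graphs are usually not locally finite, so ends can be counted in several ways. Miller \cite{Mi22} introduced four. For a connected graph $G$, let $\BU(G)$ and $\BI(G)$ be the suprema, over all bounded sets of vertices $V$, of the number of unbounded and of infinite components of $G\sm V$, respectively. Define $\FU(G)$ and $\FI(G)$ in the same way using finite sets $V$. Boundedness always refers to the metric of $G$. The question of Gambaudo and Ghys concerns $\BU$-ends.

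\medskip
Miller proved that $\BU(C)=1$ for each component $C$ of $\G(\delta,\bK)$ when $\delta$ is a rational move, a $\mathrm C(n)$-move, or an $\mathrm H(n)$-move \cite[Theorems~1--3]{Mi22}. All these moves are \emph{almost trivial}: each of $T$ and $S$ is homeomorphic to a family of $n$ parallel segments in a cylinder. He conjectured that the result holds for every almost trivial move, and asked for the number of $\BI$-ends. One must of course exclude the \emph{identity moves}, for which $T$ and $S$ are isotopic relative to the boundary and the graph has no edges. We prove the conjecture and answer the question for the same class of moves.

\begin{thm}[Ends of almost trivial moves]\label{thm1}
Let $\delta$ be an almost trivial move other than an identity move. Then each connected component $C$ of $\G(\delta,\bK)$ satisfies
$$\BU(C)=\FU(C)=\FI(C)=1,\qquad \BI(C)=\infty.$$
\end{thm}

The equality $\BU(C)=1$ has the following quantitative form. Here $\dt_\delta$ is the path metric and $\B_r^\delta(E)$ is the closed ball of radius $r$ centered at $E$.

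\begin{thm}[Linear detours]\label{thm2}
Let $\delta$ be as in Theorem~\ref{thm1}. There is a constant $c$, depending only on $\delta$, with the following property. If $r\ge0$ and $E,K,K'$ are knots with
$$cr<\dt_\delta(K,E)\le\dt_\delta(K',E)<\infty,$$
then $K$ and $K'$ are joined outside $\B_r^\delta(E)$ by a path of length at most $c\dt_\delta(K',E)$. Moreover, each component of $\G(\delta,\bK)$ contains a bi-Lipschitz copy of $\Z_{\ge0}^2$, and so is not Gromov hyperbolic.
\end{thm}

For the crossing change and the $\mathrm H(n)$-moves, non-hyperbolicity is due to Jabuka, Liu, and Moore \cite{JLM}.

\medskip
It is natural to ask what remains true for arbitrary tangles. For two strings we have a complete criterion.

\begin{thm}[$\BU$-Ends of moves on two strings]\label{thm3}
Let $\delta$ be the local move given by any two $2$-tangles. Every connected component of $\G(\delta,\bK)$ has exactly one $\BU$-end if and only if the unknot is not an isolated vertex.
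\end{thm}

Without any hypothesis on the move, even the bound $\BU(C)\le1$ fails.

\begin{thm}[A component with two ends]\label{thm4}
There is a local move $\delta$ on two strings such that some connected component of $\G(\delta,\bK)$ is a bi-infinite line.
\end{thm}

We do not know whether Theorem~\ref{thm3} extends to three or more strings.

\medskip
The lower bounds for distances in \cite{Mi22} come from the homology of double branched covers, as in \cite{HNT90}. For many almost trivial moves this homology is constant on components. One example is the insertion of two full twists on three parallel strings, which lifts to a separating Dehn twist. Our proof instead uses the Rasmussen invariants over $\mathbb Q$ and over $\F_2$. If $T\ne S$ connect their endpoints in the same way, the Twisting Lemma shows that each of these invariants is nonzero on some neighbor of the unknot. A single additive invariant would leave room for two ends, one for each sign. The Separation Lemma shows that the two invariants can be varied independently, and this gives one end.

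Several earlier ideas enter the argument. Shifting paths by connected sums is taken from \cite{Mi22}. The use of a long twist as a projective resolution is due to Rozansky \cite{Roz}, and was applied to the Rasmussen invariant in \cite{MMSW}. The rigidity of the complexes of almost trivial tangles goes back to Bar-Natan \cite[Section~8]{BN05}. The Separation Lemma relies on a satellite formula and two computed values of Lewark and Zibrowius \cite{LZ}.

\section*{Structure of the paper}
In Section~\ref{sec:prelim}, we fix notation.

In Section~\ref{sec:gordian}, we give two criteria for one-endedness.

In Section~\ref{sec:closures}, we construct a family of neighbors of the unknot.

In Section~\ref{sec:branched}, we treat the moves that change how the endpoints are paired.

In Section~\ref{sec:khovanov}, we prove the Twisting Lemma.

In Section~\ref{sec:whitehead}, we prove the Separation Lemma.

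In Section~\ref{sec:main}, we prove Theorems~\ref{thm1}--\ref{thm4}.

\section{Preliminaries}\label{sec:prelim}

Knots are tame and lie in the oriented sphere $S^3$. The elements of $\bK$ are unoriented, and $\U$ is the unknot. Connected sums are formed after choosing orientations, and $Q^m$ is the sum of $m$ copies of an oriented knot $Q$.

\begin{definition}[tangles]
An \emph{$n$-tangle} consists of $n$ disjoint properly embedded arcs, called strings, in a ball $B$. Equality of tangles means isotopy relative to $\partial B$. The strings define the \emph{pairing} of the $2n$ endpoints. If $Y$ and $Y'$ have the same endpoints, then $\overline{Y'}\cup Y$ is the link in the double of $B$ formed by $Y$ and the mirror image of $Y'$.
\end{definition}

For $2$-tangles, $[0]$ consists of two horizontal arcs and $[\infty]$ of two vertical arcs. We write $[m]$ and $\frac1{[m]}$ for $m$ horizontal and $m$ vertical half-twists, $+$ for the horizontal sum, and $\N$ for the numerator closure.

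\begin{definition}[bands]
For an oriented knot $J$ and $t\in\Z$, the \emph{band} $Z(J,t)$ is the $2$-tangle formed by two parallel copies, with framing $t$, of a left-to-right arc knotted as $J$. When a band is oriented, its strings run in opposite directions. For $t>0$, the band $Z(\U,t)$ consists of $t$ right-handed full twists, and its $2t$ crossings are negative.
\end{definition}

The Rasmussen invariant $s$ over any field has the following properties; see \cite{Ra10,LS14}.
\begin{itemize}
\item[(s1)] It is additive under connected sum, does not depend on the orientation, and changes sign under mirror image.
\item[(s2)] If two knots are related by $m$ oriented saddle moves, their invariants differ by at most $m$. In particular, a crossing change alters $s$ by at most $2$.
\item[(s3)] If a knot has a diagram with $x$ crossings, all negative, and $o$ Seifert circles, then $s=-(x-o+1)$.
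\end{itemize}
We write $s_0$ and $s_2$ for the invariants over $\mathbb Q$ and $\F_2$.

\section{Gordian graphs}\label{sec:gordian}

In this section $\delta$ is any local move. We write $\Sf_r^\delta(E)$ for the sphere of radius $r$ centered at $E$. A function on $\bK$ is \emph{Lipschitz} if its increments along the edges of $\G(\delta,\bK)$ are uniformly bounded.

We use the Path Shifting Lemma of \cite{Mi22} in the following form. Let $V_0,\dots,V_l$ be a path, let $V_0$ be oriented, and let $W$ be an oriented knot. Then $V_1,\dots,V_l$ can be oriented so that $V_0\#W,\dots,V_l\#W$ is a path. Indeed, at each step we tie $W$ into a short arc outside the ball of the move, and orient the next knot to agree with the previous one on this arc. We cannot prescribe the orientation of the last vertex, and the proofs below take this into account.

\begin{detour}
Let $\varphi\colon\bK\to\mathbb R^2$ be Lipschitz and additive under connected sum. Suppose that $\varphi(Q_1)$ and $\varphi(Q_2)$ are linearly independent for some $Q_1,Q_2\in\Sf_1^\delta(\U)$. Then the conclusions of Theorem~\ref{thm2} hold for $\delta$.
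\end{detour}

\begin{proof}
After a linear change of coordinates, $\varphi(Q_1),\varphi(Q_2)$ is the standard basis. Let $\lambda\ge1$ be an integer Lipschitz constant for the maximum norm, and put $c=8\lambda+2$. Orient $E,K,K',Q_1,Q_2$, and set
$$\psi=(\psi_1,\psi_2)=\varphi-\varphi(E),\qquad D=\dt_\delta(K',E),\qquad m=2\lambda D.$$
On $\B_r^\delta(E)$ we have $|\psi_1|,|\psi_2|\le\lambda r$.

One of the two rays $(K\#Q_i^j)_{j\ge0}$ misses $\B_r^\delta(E)$. Indeed, if the second ray meets the ball, then $|\psi_1(K)|\le\lambda r$. If also $K\#Q_1^j$ lies in the ball, then $j\le2\lambda r$. This gives $\dt_\delta(K,E)\le(2\lambda+1)r$, contrary to the assumption.

Follow such a ray from $K$ to $K\#Q_i^m$. Then follow a geodesic from $K$ to $E$, shifted by $Q_i^m$. On the shifted geodesic $\psi_i\ge m-\lambda D>\lambda r$, so it misses the ball. We arrive at $E\#Q^m$, where $Q$ is $Q_i$ with one of its orientations. In the same way we join $K'$ to a knot $E\#(Q')^m$. Finally, join these two knots through the vertices
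$$E\#Q^m\#(Q')^j,\qquad E\#Q^j\#(Q')^m,\qquad 0\le j\le m.$$
At each of them some coordinate of $\psi$ is at least $m>\lambda r$. The total length is at most $4m+2D=cD$.

The map $(a,b)\mapsto E\#Q_1^a\#Q_2^b$ sends adjacent lattice points to adjacent knots, and $\psi$ is a Lipschitz left inverse. Hence it is a bi-Lipschitz embedding of $\Z_{\ge0}^2$. A hyperbolic graph admits no such embedding, by the stability of quasi-geodesics.
\end{proof}

The second criterion is an abstract version of the Basic Lemma of \cite{Mi22}. It is needed only for Theorem~\ref{thm3}.

\begin{lemma}[Superadditive invariants]\label{lem:super}
Let $h\colon\bK\to\Z_{\ge0}$ be Lipschitz, with $h(K\#W)\ge h(K)+h(W)$ for all $K,W$. If $h(Q)>0$ for some knot $Q$ in the component of $\U$, then every component has exactly one $\BU$-end.
\end{lemma}

\begin{proof}
Fix an oriented knot $E$. Its component contains all $E\#Q^m$, so it is unbounded. Given $r$, choose $m$ greater than all values of $h$ on $\B_r^\delta(E)$. No knot in this ball has $Q^m$, with either orientation, as a summand.

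Let $r+\dt_\delta(\U,Q^m)<\dt_\delta(K,E)<\infty$. A geodesic from $\U$ to $Q^m$, shifted by $K$, is too short to reach the ball. Continue along a path from $K$ to $E$, shifted by $Q^m$. We arrive at $E\#Q^m$ or $E\#(Q')^m$, where $Q'$ is the reverse of $Q$. Each of these is joined to $E\#Q^m\#(Q')^m$ by a shifted path that retains its summand $Q^m$ or $(Q')^m$. Thus all such $K$ lie in one component of the complement of the ball.
\end{proof}

\section{Closures of almost trivial tangles}\label{sec:closures}

Let $\delta$ be given by almost trivial $n$-tangles $T$ and $S$. Applying an orientation-preserving homeomorphism of $B$ to both tangles does not change $\delta$. We draw tangles in a disk whose boundary carries the points $p_1,p_1',\dots,p_n,p_n'$ in this cyclic order. We may assume that $T$ is the crossingless diagram joining each $p_i$ to $p_i'$. Any ordering and any orientation of the strings of $T$ can be realized in this way.

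\begin{definition}[closures]
Let $Y$ be an $n$-tangle and let $Z_1,\dots,Z_n$ be $2$-tangles. Place each $Z_i$ radially outside the disk, with its left endpoints attached to $p_i,p_i'$. Join the right endpoint of $Z_i$ opposite $p_i'$ to the right endpoint of $Z_{i+1}$ opposite $p_{i+1}$, cyclically and without new crossings. The resulting link is $K(Z_1,\dots,Z_n;Y)$. For $k\in\Z$, put
$$K_k(Y)=K(Z(\U,k),\dots,Z(\U,k);Y).$$
\end{definition}

We can arrange that $K_0(S)$ is a knot. For this we need a pairing that forms a single cycle with each of the pairings of $T$ and $S$. The case $n=1$ is clear. If $n\ge2$, choose two points paired neither by $T$ nor by $S$ and join them. This induces two pairings on the remaining $2n-2$ points, and we continue by induction. Now order and orient the strings of $T$ along the resulting cycle. We fix such a position from now on.

If all $Z_i$ are bands, then $K(Z_1,\dots,Z_n;T)=\U$, because a band capped by a string of $T$ can be retracted. Consequently,
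\begin{equation}\label{eq:neighbor}
K(Z_1,\dots,Z_n;S)\in\B_1^\delta(\U)\quad\text{for all bands }Z_1,\dots,Z_n.
\end{equation}
When $T$ and $S$ have the same pairing, we orient their strings from $p_i$ to $p_i'$. This agrees with the opposite orientations of the strings of each band.

\begin{lemma}[Unknotted closures]\label{lem:closures}
Suppose that $T$ and $S$ have the same pairing, and that $K(Z(\U,t_1),\dots,Z(\U,t_n);S)=\U$ for all $t_1,\dots,t_n\in\Z$. Then $T=S$.
\end{lemma}

\begin{proof}
Let $\chi(L)$ be the maximal Euler characteristic of a Seifert surface for $L$ without closed components. Scharlemann and Thompson \cite[Theorem~1.4]{ST89} proved that for a skein triple, two of the numbers $\chi(L_+)$, $\chi(L_-)$, $\chi(L_0)-1$ are equal and do not exceed the third.

Replace the first $j$ bands by $[\infty]$. The resulting link has $j+1$ components. We claim that it is an unlink for all $t_{j+1},\dots,t_n$. This holds for $j=0$. Assume it for some $j<n$. The values $t_{j+1}=0,1$ give the links $L_\pm$ of a skein triple in which $L_0$ has $[\infty]$ in position $j+1$. Hence $\chi(L_0)\ge j+2$, so the $j+2$ components of $L_0$ bound disjoint disks. This proves the claim. The case $j=n$ shows that $\overline T\cup S$ is the $n$-component unlink.

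Let $\Gamma$ be the fundamental group of the $2n$-punctured sphere $\partial B$. It surjects onto $\pi_1(B\sm T)$ and $\pi_1(B\sm S)$, with kernels $N_T$ and $N_S$. Both $\Gamma/N_S$ and the link group $\Gamma/N_TN_S$ are free of rank $n$. Such groups are Hopfian, so $N_T\subset N_S$.

Push the strings of $T$ into $\partial B$, and let $D_i$ be disjoint disk neighborhoods of the resulting arcs. The curves $\partial D_i$ represent elements of $N_T$. By Dehn's lemma they bound disjoint disks in $B\sm S$. These disks, together with the $D_i$, bound disjoint balls, each containing exactly one string of $S$. That string is unknotted in its ball, since closing it by an arc in $D_i$ gives a component of the unlink. It can therefore be pushed onto the chosen arc in $D_i$. Thus $S=T$.
\end{proof}

\section{Branched covers}\label{sec:branched}

Let $\Sigma(\cdot)$ denote the double branched cover of a link or a tangle. For a knot $K$ and a prime $p$, put
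$$\det K=|\Hh_1(\Sigma(K);\Z)|,\qquad r_p(K)=\dim\Hh_1(\Sigma(K);\F_p).$$
The invariant $r_p$ is additive. It is also Lipschitz for every local move (compare \cite{HNT90,Mi22}). Indeed, the covers of adjacent knots have the form $M\cup\Sigma(T)$ and $M\cup\Sigma(S)$. By the Mayer--Vietoris sequence, both values of $r_p$ differ from $\dim\Hh_1(M;\F_p)$ by amounts bounded in terms of $T$ and $S$.

\begin{determinant}
Let $T$ and $S$ be almost trivial tangles with different pairings. Then $\det K_k(S)=|f(k)|$ for a nonconstant polynomial $f\in\Z[k]$.
\end{determinant}

\begin{proof}
Let $O$ be the outer tangle of $K_0(S)$. The covers of $T$, $S$, and $O$ are handlebodies bounded by the same surface $F$ of genus $n-1$. Let $L_T,L_S,L_O$ be the corresponding Lagrangian kernels in $V=\Hh_1(F;\mathbb R)$. Since $K_0(T)$ and $K_0(S)$ are knots, their determinants are nonzero, and
$$V=L_T\oplus L_O=L_S\oplus L_O.$$
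Thus $L_S$ is the graph of a linear map $\alpha\colon L_T\to L_O$. In dual bases $\alpha$ is symmetric, because $L_S$ is Lagrangian.

We have $\alpha\ne0$. Otherwise $\Sigma(\overline T\cup S)$ would have first Betti number $n-1$. But this link has $\mu<n$ components, and the first homology of its double branched cover over $\F_2$ has dimension $\mu-1$.

Let $a_i\subset F$ be the circle covering the boundary arc from $p_i$ to $p_i'$. These circles are disjoint and span $L_T$. A full twist in the $i$th band lifts to the square of the Dehn twist about $a_i$. Hence passing from $K_0(S)$ to $K_k(S)$ replaces $L_O$ by $(1+2k\beta)L_O$, where
$$\beta(x)=\pm\sum_i(x\cdot a_i)a_i.$$
In dual bases, $\beta\colon L_O\to L_T$ is symmetric and definite.

Up to sign, $\det K_k(S)$ is the determinant $f(k)$ of the intersection matrix of the two meridian systems. This is an integer polynomial in $k$. Projecting along $L_S$ gives
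$$f(k)=f(0)\det(1-2k\alpha\beta).$$
As $\beta$ is definite, $\alpha\beta$ is conjugate to a nonzero real symmetric matrix. It has a nonzero eigenvalue, so $f$ is nonconstant.
\end{proof}

\section{Khovanov complexes}\label{sec:khovanov}

In this section $T$ and $S$ are almost trivial tangles with the same pairing, positioned and oriented as in Section~\ref{sec:closures}.

\begin{twisting}
Suppose that $T\ne S$, and that $S$ has a diagram with $x$ crossings. If $2k>x+1$, then over every field
$$s(K_{-k}(S))>s(K_k(S)).$$
\end{twisting}

Fix a field $\F$, and put
$$R=\F[H],\qquad A=R[X]/(X^2-HX),\qquad \Lambda=R[X_1,\dots,X_n]/(X_i^2-HX_i)_{i},$$
with all variables in quantum degree $-2$. We use Bar-Natan's complexes $\BN Y$ of dotted cobordisms for the Frobenius algebra $A$, with counit $1\mapsto0$, $X\mapsto1$; see \cite{BN05,Kh06,KWZ}. They are invariant up to homotopy equivalence, and planar gluing of diagrams corresponds to tensor product. For a knot $K$, setting the dot at a base point equal to zero gives the reduced complex, normalized so that $\U$ gives $R$. Modulo torsion, its homology is a copy of $R$ in homological degree $0$, generated in quantum degree $s(K)$ \cite[Section~3]{KWZ}.

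Write $\Hom(Y,Y')$ for the complex of morphisms from $\BN Y$ to $\BN{Y'}$. Let $X_i$ act by a dot on the sheet at $p_i$. Then $\Hom(Y,Y')$ is a bounded complex of finitely generated graded $\Lambda$-modules, and composition is $\Lambda$-bilinear. We need four standard facts.

\smallskip\noindent
(B1) \emph{The complex $\Hom(T,S)$ is the complex of the diagram $\overline T\cup S$, with quantum shift $-n$. Also $\Hom(S,T)\cong\Hom(T,S^*)$ over $\Lambda$, where $S^*$ is obtained by switching all crossings.} The first identification holds resolution by resolution. The second turns cobordisms upside down.

\smallskip\noindent
(B2) \emph{For $Y=T$ and $Y=S$, the map $\Lambda\to\Hom(Y,Y)$, $a\mapsto a\cdot\mathrm{id}$, is a quasi-isomorphism.} For $T$ it is an isomorphism. The tangle $S$ is obtained from $T$ by successively adding crossings at adjacent endpoints. Each addition is invertible by the second Reidemeister move, so it preserves the homology of the endomorphism complex (compare \cite[Section~8]{BN05}). Moving a dot through a crossing replaces $X$ by $H-X$ up to homotopy, and this is an automorphism of $A$. Hence the homology is a tensor product of copies of $A$, generated by one dot on each string. The points $p_i$ lie on distinct strings of $S$, and the assertion follows.

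\smallskip\noindent
(B3) \emph{Let $\tr\colon\Hom(T,T)=A^{\otimes n}\to R$ be the tensor power of the counit. Then $(g,f)\mapsto\tr(gf)$ is a perfect pairing of the free $R$-complexes $\Hom(S,T)$ and $\Hom(T,S)$.} On each resolution it is the Frobenius pairing on a tensor power of $A$.

\smallskip\noindent
(B4) \emph{For $k>0$, the complex of $Z(\U,k)$ is homotopy equivalent to
$$[0]\{-4k\}\to[\infty]\{1-4k\}\to\dots\to[\infty]\{-3\}\to[\infty]\{-1\},$$
with the last term in homological degree $0$.} Braces denote quantum shifts, and the first map is a saddle. Read from the right, the other maps are alternately $X_l-X_r$ and $X_l+X_r-H$, where $X_l,X_r$ are the dots on the left and right arcs. This is the usual complex of a two-strand twist, obtained by delooping and cancelling one crossing at a time \cite{BN07,KWZ}.

\begin{proof}[Proof of the Twisting Lemma]
\emph{Step 1: a change of rings.} Regard $R$ as $\Lambda/(X_1,\dots,X_n)$. The $A$-module $A/(X)$ has the free resolution
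$$\dots\to A\{-6\}\xrightarrow{X}A\{-4\}\xrightarrow{X-H}A\{-2\}\xrightarrow{X}A.$$
Following Tate \cite{Ta57}, it is a graded-commutative differential graded algebra. It has an exterior generator $u$ in homological degree $-1$ and divided powers $v^{(j)}$ in degrees $-2j$, with $du=X$ and $dv^{(j)}=(X-H)uv^{(j-1)}$. Let $\Omega$ be the tensor product over $R$ of $n$ copies of this algebra. It is a free resolution of $R$ over $\Lambda$.

The complexes $\Hom(Y,Y')\otimes_\Lambda\Omega$, for $Y,Y'\in\{T,S\}$, form a differential graded category. Denote the morphisms in its homotopy category by
$$\mathcal H(Y,Y')=\Hh^0\big(\Hom(Y,Y')\otimes_\Lambda\Omega\big).$$
By (B2), both endomorphism complexes have homology $R$, concentrated in homological degree $0$. In particular,
\begin{equation}\label{eq:end}
\mathcal H(T,T)=R\cdot\mathrm{id},\qquad\mathcal H(S,S)=R\cdot\mathrm{id}.
\end{equation}

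\smallskip
\emph{Step 2: the morphisms compute $s$.} Put the base point of $K_k(S)$ on an outer arc, and substitute (B4) for each band. When every band contributes $[\infty]$, the diagram is the union of $\overline T\cup S$ and one outer circle. This circle carries the base point and all the dots $X_r$, so these dots vanish in the reduced complex. The dot $X_l$ of the $i$th band is $X_i$. The $n$ shifts $\{-1\}$ give the shift in (B1).

Thus these terms form the complex $\Hom(T,S)\otimes_\Lambda\Omega$, with each factor of $\Omega$ truncated to degrees greater than $-2k$. The remaining terms of either complex lie in homological degrees at most $x-2k<-1$. So $\mathcal H(T,S)$ is the reduced homology of $K_k(S)$ in homological degree $0$. By (B1), the same argument identifies $\mathcal H(S,T)$ with that of $K_k(S^*)$, which is the mirror image of $K_{-k}(S)$.

Both modules therefore have rank one. They contain homogeneous non-torsion elements $f\in\mathcal H(T,S)$ and $g\in\mathcal H(S,T)$ of quantum degrees $s(K_k(S))$ and $-s(K_{-k}(S))$, respectively.

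\smallskip
\emph{Step 3: $gf\ne0$.} Invert $H$. The element $e=\prod_i(1-X_i/H)$ is an idempotent, and $\Omega[H^{-1}]$ resolves the projective module $e\Lambda[H^{-1}]=R[H^{-1}]$. Hence
$$\mathcal H(Y,Y')[H^{-1}]=e\,\Hh^0(\Hom(Y,Y'))[H^{-1}],$$
compatibly with composition. Every graded $R[H^{-1}]$-module is free, so (B3) gives a perfect pairing on localized homology. Multiplication by $e$ is self-adjoint, so the pairing remains perfect on the images of $e$. These have rank one and are generated by $f$ and $g$. Thus $gf\ne0$.

By \eqref{eq:end}, after rescaling we have $gf=H^d$ with $d\ge0$. Comparing degrees gives
$$s(K_{-k}(S))-s(K_k(S))=2d.$$

\smallskip
\emph{Step 4: $d\ne0$.} Suppose that $gf=\mathrm{id}$. Then $fg$ is a nonzero idempotent of $\mathcal H(S,S)=R$, so $fg=\mathrm{id}$. Thus $T$ and $S$ are homotopy equivalent in the category of Step~1. It follows that for $C=\Hom(T,S)$ the homology of $C\otimes_\Lambda\Omega$ is nonzero and concentrated in homological degree $0$.

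Let $j$ be the largest integer with $\Hh^j(C)\ne0$. By right exactness of the tensor product,
$$\Hh^j(C\otimes_\Lambda\Omega)=\Hh^j(C)/(X_1,\dots,X_n)\Hh^j(C),$$
and this is nonzero by the graded Nakayama lemma. Hence $j=0$, and $f$ lifts to a homogeneous class $\tilde f\in\Hh^0(\Hom(T,S))$. Likewise $g$ lifts to $\tilde g$. By (B2), the compositions $\tilde g\tilde f$ and $\tilde f\tilde g$ are elements of $\Lambda$ of quantum degree zero, that is, scalars. Their images in $R$ equal $1$. So $\BN T$ and $\BN S$ are homotopy equivalent, up to a quantum shift.

Consequently, every knot $K(Z(\U,t_1),\dots,Z(\U,t_n);S)$ has one-dimensional reduced Khovanov homology over $\F$. Its rank over $\mathbb Q$ is no larger. Kronheimer and Mrowka \cite{KM11} proved that this rank exceeds one for every nontrivial knot. Thus all these knots are trivial, and Lemma~\ref{lem:closures} gives $T=S$, a contradiction.
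\end{proof}

\section{Whitehead doubles}\label{sec:whitehead}

\begin{definition}[frames]
A \emph{frame} $P$ is an oriented $2$-tangle in the complementary ball that closes every oriented band $Z$ to a knot $P(Z)$.
\end{definition}

The knot $P(Z(J,t))$ is the $t$-twisted satellite of $J$ with a pattern of winding number zero and wrapping number at most two. A clasp with two positive crossings gives the Whitehead double $W^+(J,t)$. Let $3_1$ be the right-handed trefoil. We use the following results of Lewark and Zibrowius.

\begin{lemma}[Satellites of the trefoil (\cite{LZ})]\label{lem:LZ}
\leavevmode
\begin{enumerate}
\item There is an integer-valued concordance homomorphism $\vartheta_2$, with $\vartheta_2(3_1)=4$, such that for all $P$, $J$, and $t$
$$s_2\big(P(Z(J,t))\big)=s_2\big(P(Z(\U,t-\vartheta_2(J)))\big).$$
\item $s_0(W^+(3_1,3))=0$.
\end{enumerate}
\end{lemma}

Part (1) is \cite[Theorems~1.1 and~1.2, Table~1]{LZ}; the case of wrapping number zero is trivial. Part (2) is contained in their computation $\vartheta_0(3_1)=3$, where $\vartheta_0(J)$ is the least $t$ with $s_0(W^+(J,t))=0$; see \cite[Section~2]{LZ}.

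Over $\mathbb Q$ we need only an inequality in place of (1). We obtain it by a saddle argument in the spirit of \cite{LN06,Pa16}.

\begin{lemma}[Replacing bands by clasps]\label{lem:clasp}
If $s(W^+(J,t))=0$, then for every frame $P$ and every $m\ge1$
$$s\big(P(Z(J^m,mt+1))\big)\le s\big(P(Z(\U,0))\big).$$
\end{lemma}

\begin{proof}
Let an oriented link $L(Y)$ contain a $2$-tangle $Y$, and let $Y'$ be a rational tangle with the same oriented endpoints. Push the strings of $Y'$ to disjoint arcs in the boundary sphere. Oriented saddles along these two arcs turn $L(Y)$ into the split union of $L(Y')$ and $\overline{Y'}\cup Y$. Performing only one of them gives a connected sum of these two links.

Apply this first with
$$Y=Z(J^m,mt+1)=Z(J,t)+\dots+Z(J,t)+Z(\U,1),\qquad Y'=Z(\U,0).$$
One saddle gives a connected sum of $P(Z(\U,0))$ and $\N(Y)$. Let $C$ be the clasp with two negative crossings whose strings join the two left endpoints and the two right endpoints, with the endpoints oriented as in a band. Then $\overline C\cup Z(J,t)=W^+(J,t)$. Replace each copy of $Z(J,t)$ by $C$. After these $m$ further saddles we have a connected sum of $P(Z(\U,0))$, of $m$ copies of $W^+(J,t)$, and of the link
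$$L=\N\big(\underbrace{C+\dots+C}_{m}+Z(\U,1)\big).$$

The link $L$ is a cyclic chain of $m$ components. Its diagram has $2m+2$ crossings, all negative. It has $m+2$ Seifert circles: one in each clasp, one in the full twist, and one more. In each of $m-1$ clasps, double one crossing by adding a parallel negative half-twisted band between the same Seifert circles. These $m-1$ saddles merge all the components. The result is a negative knot diagram with $3m+1$ crossings and $m+2$ Seifert circles, so its invariant is $-2m$ by (s3).

We have used $2m$ saddles in total. By (s1), the final knot has invariant $s(P(Z(\U,0)))-2m$. Now apply (s2).
\end{proof}

\begin{separation}
For every $k\ge0$ there is a band $Y_k$ such that for every frame $P$
$$s_0(P(Y_k))\le s_0\big(P(Z(\U,k))\big),\qquad s_2(P(Y_k))=s_2\big(P(Z(\U,-k))\big).$$
\end{separation}

\begin{proof}
Put $m=2k+1$ and $Y_k=Z((3_1)^m,3m+k+1)$. The inequality follows from Lemma~\ref{lem:LZ}(2) and Lemma~\ref{lem:clasp}, after absorbing $k$ full twists into the frame. The equality follows from Lemma~\ref{lem:LZ}(1), since $3m+k+1-4m=-k$.
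\end{proof}

\section{Proofs of the Main Theorems}\label{sec:main}

\begin{proof}[Proof of Theorem~\ref{thm2}]
We verify the hypothesis of the Detour Lemma, with $T$ and $S$ positioned as in Section~\ref{sec:closures}.

\medskip\noindent\fbox{The pairings differ.}
Infinitely many primes divide values of a nonconstant integer polynomial. By the Determinant Lemma, we can choose a knot $Q_1$ among the $K_k(S)$ and a prime $p$ dividing $\det Q_1$. We can then choose $Q_2$ among the $K_k(S)$ and a prime $q$ dividing $\det Q_2$ but not $\det Q_1$. Both knots lie in $\Sf_1^\delta(\U)$ by \eqref{eq:neighbor}. The additive Lipschitz map $\varphi=(r_p,r_q)$ takes independent values on them.

\medskip\noindent\fbox{The pairings agree.}
Now $T$ and $S$ are related by finitely many crossing changes. Hence the additive map $\varphi=(s_0,s_2)$ is Lipschitz by (s2). For large $k$, the Twisting Lemma over $\mathbb Q$ and over $\F_2$ shows that both coordinates of
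$$a=\varphi(K_{-k}(S))-\varphi(K_k(S))$$
are positive. Put $Q=K(Y_k,\dots,Y_k;S)$. Applying the Separation Lemma to one band at a time gives
$$s_0(Q)\le s_0(K_k(S)),\qquad s_2(Q)=s_2(K_{-k}(S)).$$
So $b=\varphi(Q)-\varphi(K_k(S))$ has non-positive first coordinate and positive second coordinate. The vectors $a$ and $b$ are therefore independent. Hence $\varphi$ takes independent values on two of the knots $K_k(S)$, $K_{-k}(S)$, $Q$. These two knots are nontrivial, so they lie in $\Sf_1^\delta(\U)$ by \eqref{eq:neighbor}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm1}]
Let $E$ be a vertex of $C$. By Theorem~\ref{thm2}, $C$ is unbounded. Any bounded set $V\subset C$ lies in some $\B_r^\delta(E)$, and all vertices of $C$ outside $\B_{cr}^\delta(E)$ lie in one component of $C\sm V$. Thus $\BU(C)=1$.

Next we show that $\Sf_1^\delta(\U)$ is infinite. For different pairings this follows from the Determinant Lemma. For equal pairings, pass from $K_k(S)$ to $K_{-k}(S)$ one band at a time. By the Twisting Lemma, for large $k$ some step changes the knot type. The frame $P$ at this step defines a pattern that does not lie in a ball in its solid torus. By Schubert's inequality \cite{Sch54}, the bridge number of $P(Z(J,0))$ is at least that of $J$. So \eqref{eq:neighbor} gives infinitely many neighbors of $\U$.

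The argument of \cite[Theorem~4]{Mi22} now applies. Let $V$ be finite and let $K,K'\in C\sm V$. Choose $Q\in\Sf_1^\delta(\U)$ that is not a summand of any knot in $V$. A path from $K$ to $K'$, shifted by $Q$, misses $V$, and its endpoints are adjacent to $K$ and $K'$. So $C\sm V$ is connected. It is also unbounded, and hence $\FU(C)=\FI(C)=1$.

Finally, every vertex $K$ has infinitely many neighbors $K\#Q$, by the uniqueness of prime decomposition. Given $m$, choose $E_1,\dots,E_m\in C$ at pairwise distances at least $4$, and remove the bounded set $\bigcup_i\Sf_2^\delta(E_i)$. The balls $\B_1^\delta(E_i)$ are $m$ distinct infinite components of the complement. Thus $\BI(C)=\infty$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm3}]
An isolated vertex is a component without $\BU$-ends. Conversely, let $Q\in\Sf_1^\delta(\U)$. By the solution of the Smith conjecture, $\pi_1\Sigma(Q)\ne1$. We find an invariant $h$ as in Lemma~\ref{lem:super}.

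If some knot in the component of $\U$ has determinant divisible by a prime $p$, take $h=r_p$. So assume that all knots in this component have determinant one. Call a $2$-tangle \emph{split} if a properly embedded disk separates its strings.

\medskip\noindent\fbox{Neither $T$ nor $S$ is split.}
By the equivariant loop theorem, the tori $\partial\Sigma(T)$ and $\partial\Sigma(S)$ are incompressible; see \cite{Li81}. Let $h(K)$ be the number of prime summands of $\Sigma(K)$. It is additive, and $h(Q)>0$.

Let $M\cup\Sigma(T)$ and $M\cup\Sigma(S)$ be the covers of adjacent knots. Write $M=M_0\#M_1$ and $\Sigma(T)=N_0\#N_1$, where $M_1,N_1$ are closed and $M_0,N_0$ are irreducible with torus boundary. If $\partial M_0$ is incompressible, then $M_0\cup N_0$ is irreducible. Otherwise $M_0$ is a solid torus. Then $M_0\cup N_0$ has Heegaard genus at most that of $N_0$, which bounds its number of prime summands. In both cases the numbers of prime summands of $M\cup\Sigma(T)$ and of $M_1$ differ by an amount bounded in terms of $T$. The same holds for $S$, so $h$ is Lipschitz.

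\medskip\noindent\fbox{One of the tangles, say $T$, is split.}
Let $M\cup\Sigma(T)$ and $M\cup\Sigma(S)$ be the covers of $\U$ and $Q$, in the appropriate order. They are homology spheres. So each of the three pieces has first homology $\Z$, generated by the image of the boundary torus. Let $\ell_M,\ell_T,\ell_S$ be the primitive classes on the torus that generate the three kernels. Then $|\ell_M\cdot\ell_T|=|\ell_M\cdot\ell_S|=1$.

The full twist along the separating disk fixes $T$. On the torus it lifts to the square of the Dehn twist about $\ell_T$. Applying its $k$th power to $S$ thus gives a knot in the component of $\U$ with determinant
$$\big|\ell_M\cdot\ell_S\pm2k(\ell_M\cdot\ell_T)(\ell_T\cdot\ell_S)\big|.$$
This equals one for all $k$, so $\ell_T=\pm\ell_S$.

Let $h(K)$ be the largest $m$ such that $\pi_1\Sigma(K)$ surjects onto a free product of $m$ nontrivial groups. It is finite by Grushko's theorem, it is superadditive, and $h(Q)\ge1$. It remains to show that $h$ is Lipschitz.

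Let $K'$ be obtained from $K$ by replacing $T$ with $S$. Take a surjection $\rho\colon\pi_1\Sigma(K)\to G_1*\dots*G_m$, and let $g$ be the rank of $\Gamma=\pi_1\Sigma(T)$. By Kurosh's theorem, the image of $\Gamma$ is the free product of a free group and of nontrivial subgroups conjugate into the factors. If such a subgroup occurs, kill the corresponding factor $G_i$. By Grushko's theorem this lowers the rank of the image of $\Gamma$. After at most $g$ steps the image is free. It is then cyclic, because $\Hh_1(\Sigma(T))=\Z$.

The restriction of the new surjection to $\Gamma$ therefore factors through $\Hh_1(\Sigma(T))$. Since $\ell_T=\pm\ell_S$, this group and $\Hh_1(\Sigma(S))$ are the same quotient of the homology of the torus. Van Kampen's theorem gives a homomorphism from $\pi_1\Sigma(K')$ with the same image. Thus $h(K')\ge h(K)-g$. The argument is symmetric in $T$ and $S$, so $h$ is Lipschitz.
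\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm4}]
Let $\delta$ exchange the $2$-tangles
$$T=\frac1{[3]}+\frac1{[3]}\qquad\text{and}\qquad S=T+[2].$$
For $m\in\Z$, consider the Montesinos knot
$$J_m=\N\Big(\frac1{[3]}+\frac1{[3]}+\frac1{[3]}+\frac1{[3]}+\frac1{[3]}+[2m]\Big).$$
We use the standard facts on Montesinos knots and Seifert manifolds from \cite[Chapter~12]{BZ85} and \cite[Chapter~VI]{Ja80}. The manifold $\Sigma(J_m)$ is irreducible. It is Seifert fibered over $S^2$, with five exceptional fibers of order $3$ and Euler number $5/3+2m$, up to a sign convention. Also $r_3(J_m)=4$ and $\det J_m=81|6m+5|$. So the knots $J_m$ are distinct, and $J_m$ is adjacent to $J_{m\pm1}$. We show that it has no other neighbors.

The manifold $M=\Sigma(T)\cong\Sigma(S)$ fibers over a disk with two exceptional fibers of order $3$, and this fibration is unique up to isotopy. Its group is $\langle a,b\mid a^3=b^3\rangle$, so $\Hh_1(M)=\Z\oplus\Z/3$. Let $K$ be adjacent to $J_m$. Then $\Sigma(K)$ is obtained from $\Sigma(J_m)$ by cutting out a copy of $M$ and regluing it by the square of a Dehn twist about the fiber of $M$.

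The torus $\partial M$ is incompressible in $M$. If it compressed on the other side, a Dehn filling of $M$ would be a connected summand of $\Sigma(J_m)$. The first homology of such a filling over $\F_3$ has dimension $1$ or $2$. So the filling is neither $S^3$ nor $\Sigma(J_m)$, which contradicts irreducibility.

Thus $\partial M$ is incompressible in $\Sigma(J_m)$. The base orbifold is hyperbolic, so $\partial M$ is vertical after an isotopy. By uniqueness, the fiber of $M$ is then the ambient fiber. The regluing keeps the exceptional fibers and changes the Euler number by $\pm2$. Hence $\Sigma(K)\cong\Sigma(J_{m\pm1})$ as oriented manifolds.

A knot whose double branched cover is Seifert fibered over $S^2$ with infinite fundamental group is a torus knot or a Montesinos knot \cite{Mo73,MS86}. Covers of torus knots have at most three exceptional fibers, so $K$ is a Montesinos knot. The oriented cover determines the fractions of its rational tangles modulo $\Z$, up to permutation, and their sum. Here all five fractions are $1/3$ modulo $\Z$, so their order plays no role. Therefore $K=J_{m\pm1}$, and the component of $J_0$ is a line.
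\end{proof}

\end{document}
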